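\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\so}{{\mathfrak{so}}}
\newcommand{\hv}{h^{\vee}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Recovering representations from exterior powers]{Recovering abelian varieties and representations from exterior powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the pairs of irreducible representations of a connected reductive group whose $k^{th}$ exterior powers are isomorphic. This answers a question of Rajan for irreducible representations: the nontrivial pairs all come from the symmetries of the Dynkin diagrams $A_{2k-1}$, $D_m$ and $E_6$. We also treat the representations attached to abelian varieties, with no irreducibility hypothesis. In characteristic zero, each group $H^k$, $0<k<2g$, determines a $g$-dimensional abelian variety up to geometric isogeny, except precisely when $k=2$ or $2g-2$ and $g$ is a power of $4$.
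\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety of dimension $g$ over a number field $K$, and let $l$ be a prime. For a place $v\nmid l$ of good reduction, write $a_v^k(A)$ for the trace of Frobenius on $H^k(A_{\bar K},\Q_l)$. Let $c(A)$ be the number of connected components of the algebraic envelope (Zariski closure) of the image of the Galois group $G_K$ on $H^1(A_{\bar K},\Q_l)$, and let $ud(T)$ denote the upper density of a set $T$ of places. Call $(g,k)$ \emph{exceptional} if $g\in\{4,16,64,\dots\}$ and $k\in\{2,2g-2\}$. Our results have the following application.

\begin{theorem}\label{thm:av}
Let $A$ and $B$ be abelian varieties of dimension $g$, and let $0<k<2g$. If $(g,k)$ is not exceptional, the following hold.

a) If $A$ and $B$ are defined over $\C$, and $H^k(A,\Q)\simeq H^k(B,\Q)$ as Hodge structures, then $A$ and $B$ are isogenous.

b) If $A$ and $B$ are defined over a number field $K$, and
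\[ ud\{v\mid a_v^k(A)=a_v^k(B)\}>1-1/c(A),\]
then $A$ and $B$ are isogenous over a finite extension of $K$.

For every exceptional $(g,k)$, both statements are false.
\end{theorem}

Nothing is assumed about simplicity or endomorphisms, and the isomorphism in a) need not respect polarizations. For $k=1$, part a) is due to Riemann, and part b) follows from the theorems of Faltings \cite{Fa} and Rajan \cite{Ra1}. For $g=k=2$, compare Shioda's Torelli theorem \cite{Sh}.

Since $H^k=\Lambda^kH^1$, the underlying problem is to recover a representation from an exterior power. Rajan \cite{Ra3} showed that a representation of a connected reductive group is determined by any of its tensor or symmetric powers, and he treated the adjoint representation by means of \cite{Ra2}. He noticed that exterior powers behave differently and, with geometric applications in mind, asked the following \cite[\S2.4]{Ra3}.

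\begin{question}\label{q}
Let $V$ and $W$ be $n$-dimensional representations of a connected reductive group over $\C$, with $\Lambda^kV\simeq\Lambda^kW$ for some $0<k<n$. What is the relation between $V$ and $W$?
\end{question}

Our main theorem is the complete answer for irreducible representations.

\begin{theorem}\label{thm:main}
Let $V$ and $W$ be non-isomorphic irreducible representations of a connected reductive group $G$ over $\C$, and let $0<k<n=\dim V$. Then $\Lambda^kV\simeq\Lambda^kW$ if and only if the connected centre of $G$ acts on $V$ and $W$ by the same character and, as modules over the Lie algebra $\fg$ of the derived group, one of the following holds:
\begin{itemize}
\item[(A)] $n=2k$ and $W\simeq V^*$;
\item[(D)] $n=2^{m-1}$ with $m\geq4$, $k\in\{2,n-2\}$, and $V,W$ are the pullbacks of the two half-spin modules by a surjection $\fg\to\so_{2m}$;
\item[(E)] $n=27$, $k\in\{3,24\}$, and $V,W$ are the pullbacks of the two irreducible $27$-dimensional modules by a surjection $\fg\to\mathfrak e_6$.
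\end{itemize}
\end{theorem}

For a torus, Question \ref{q} is Moser's problem of 1957: do the sums of $n$ numbers, taken $k$ at a time, determine the numbers? Selfridge and Straus \cite{SS} introduced the method of power sums, and showed that for $k=2$ the answer is no exactly when $n$ is a power of $2$. The formula (\ref{eq:cj}) below is due to Gordon, Fraenkel and Straus \cite{GFS}. Further failures were found for $(n,k)=(27,3),(486,3)$ by Fomin--Izhboldin and Boman--Linusson, and for $(12,4)$ by Isomurodov--Kokhas; see the survey \cite{Fo}. L\"ubeck \cite{Lu} has recently related the case $k=2$ to principal $A_1$-subgroups. We do not solve Moser's problem, and so Question \ref{q} remains open for arbitrary reducible representations.

The method of power sums shows that $(n,k)$ is a zero of one of an infinite sequence of Diophantine equations, whose solutions are not known. We avoid solving these equations by going to the next term in the expansion of the characters. For irreducible representations this term is computed by a Casimir operator, and its value contradicts an inequality valid at every solution. For abelian varieties we use a different argument, based on the fact that the weights are vertices of a cube.

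Section 2 proves Theorem \ref{thm:main}, and Section 3 treats weights on a cube. Section 4 passes to $l$-adic representations through strong multiplicity one, following \cite{Ra3}. Section 5 proves Theorem \ref{thm:av}.

\section{Exterior powers of irreducible representations}

\begin{example}\label{ex}
The pairs in Theorem \ref{thm:main} do have isomorphic exterior powers. For a semisimple Lie algebra we have $\Lambda^{n-k}V\simeq(\Lambda^kV)^*$. This gives (A), which is Rajan's example, and lets us replace $k$ by $n-k$. The half-spin characters satisfy $\chi_+\pm\chi_-=\prod_i(e^{x_i/2}\pm e^{-x_i/2})$. Hence
\[\chi_+(x)^2-\chi_+(2x)=\chi_-(x)^2-\chi_-(2x),\]
which gives (D); this is the example of \cite{SS}. In (E), $\Lambda^3V$ is the fundamental module of dimension $2925$ at the branch node, which is self-dual.
\end{example}

Until \S\ref{sec:sum} we assume that $\fg$ is a complex semisimple Lie algebra, that $V\not\simeq W$ are faithful irreducible modules of dimension $n$ with highest weights $\lambda,\mu$, and that
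\[\Lambda^kV\simeq\Lambda^kW,\qquad 2\leq k\leq n/2.\]

\subsection{Characters near the identity}
Let $\fp=\sqrt{-1}\,\mathrm{Lie}(G_c)$, where $G_c$ is a compact group with complexified Lie algebra $\fg$. Give $\fp$ the invariant Euclidean form for which long roots have squared length $2$. For a simple factor $\fg_\sigma$, let $d_\sigma$ be its dimension, $\hv_\sigma$ its dual Coxeter number, and $C_\sigma=(\lambda_\sigma,\lambda_\sigma+2\rho_\sigma)>0$ its Casimir eigenvalue on $V$. The \emph{degrees} of $\fg_\sigma$ are those of its basic invariants; the largest is the Coxeter number $h_\sigma$.

Put $\chi_V(x)=\mathrm{Tr}_V\,e^x$, $\ell=\lambda+\rho$ and $\ell'=\mu+\rho$. The formulas of Weyl and Harish-Chandra \cite{HC} give
\[ J(x)\frac{\chi_V(x)}n=\varphi_\ell(x):=\int_{G_c}e^{(\mathrm{Ad}(u)\ell,\,x)}\,du,\]
where $J$ is the even invariant function
\[J(x)=\prod_{\alpha>0}\frac{\sinh(\alpha(x)/2)}{\alpha(x)/2}=1+\sum_\sigma\frac{\hv_\sigma|x_\sigma|^2}{24}+\cdots.\]
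Put $f=(\chi_V-\chi_W)/n$, and let $f_s$ be its homogeneous part of degree $s$. Let $j\geq2$ be the order of vanishing of $f$ at $0$, and put $Q=f_j$. On polynomials on $\fp$ we use the inner product $\langle P,P'\rangle=(\partial(P)P')(0)$.

\begin{lemma}\label{lem:prim}
i) The integer $j$ is the least degree of an invariant polynomial separating $\ell$ and $\ell'$. If $I$ is a homogeneous invariant with $0<\deg I<j$, then $\partial(I)Q=0$.

ii) $Q=\sum_\sigma Q_\sigma(x_\sigma)$, and $Q_\sigma=0$ unless $j$ is a degree of $\fg_\sigma$.

iii) We have $n\geq2h_\sigma$ for all $\sigma$, unless $V,W$ are the standard module of $\mathfrak{sl}_n$ and its dual, or two $8$-dimensional modules of $\so_8$.
\end{lemma}

\begin{proof}
For invariant $I$ we have $\partial(I)\varphi_\ell=I(\ell)\varphi_\ell$, so $(\partial(I)Jf)(0)=I(\ell)-I(\ell')$. Since $Q$ is itself invariant, the first claim follows. If $0<\deg I<j$, then $\partial(I)(Jf)=I(\ell)Jf$ has order at least $j$, so $\partial(I)Q=0$. Thus $Q$ is orthogonal to every product of two nonconstant invariants, which gives ii).

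A nontrivial irreducible module of a simple Lie algebra has dimension at least $h$. This gives iii) when $\fg$ is not simple. Those of dimension less than $2h$ are the standard modules of the classical algebras and their duals (allowing for the low rank isomorphisms), the spin modules of $\so_7$ and $\so_8$, and the $7$-dimensional module of $G_2$. This gives iii) when $\fg$ is simple.
\end{proof}

\subsection{An inequality for Moser's polynomials}
This subsection is independent of the representations. Define
\begin{equation}\label{eq:cj}
c_j(n,k)=\sum_{a=1}^k(-1)^{a-1}a^{j-1}\binom n{k-a},
\end{equation}
and
\[\Gamma_4=2,\quad\Gamma_5=\Gamma_6=\tfrac94,\quad
\Gamma_j=\max\bigl(\tfrac52,\ 3-3(\tfrac34)^{j-3}\bigr)\quad(j\geq7).\]

\begin{proposition}\label{prop:moser}
Let $j\geq4$, $n\geq j+2$, $2\leq k<n/2$ and $\theta\in\R$. If
\[c_j(n,k)=0\quad\text{and}\quad\theta\,c_{j+2}(n,k)+n\,c_j(n-2,k-1)=0,\]
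then $\theta<1/\Gamma_j$.
\end{proposition}

We first prove a continuous version. Let $D=x\,d/dx$, $t=(1-x)/(1+x)$ and
\[w_j=D^{j-1}\frac x{1+x}=\sum_{a\geq1}(-1)^{a-1}a^{j-1}x^a.\]
Then $D=-\frac12(1-t^2)\,d/dt$ and $w_2=(1-t^2)/4$. By Rolle's theorem, for $j\geq2$ the function $w_j$ is a polynomial in $t$ of degree and parity $j$, with $j$ simple zeros in $[-1,1]$, including $\pm1$. At a zero $t\in(0,1)$ of $w_j$ put
\[\gamma_j(t)=\frac{w_{j+2}(t)}{t\,w_{j+1}(t)}=1-\frac{(1-t^2)w_j''(t)}{2t\,w_j'(t)}.\]
Let $t_1,\dots,t_r$ be these zeros, so that $r=\lfloor j/2\rfloor-1$. Write $z=t^2$ and $z_s=t_s^2$. Partial fractions give
\begin{equation}\label{eq:pf}
\begin{split}
H_1:=\frac{t\,w_{j+1}}{w_j}&=\frac j2\,z+\text{const}-\sum_s\frac{z_s(1-z_s)}{z-z_s},\\
H_2:=\frac{w_{j+2}}{w_j}&=\frac{j(j+1)}4\,z+\text{const}-\sum_s\gamma_j(t_s)\frac{z_s(1-z_s)}{z-z_s}.
\end{split}
\end{equation}

\begin{lemma}\label{lem:gamma}
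For $j\geq4$ we have $\gamma_j(t_s)\geq\Gamma_j$ for all $s$.
\end{lemma}

\begin{proof}
At a zero $t\in(0,1)$ of $w_{j+1}$ we have $\gamma_{j+1}(t)=DH_2/DH_1$. So by (\ref{eq:pf}), $\gamma_{j+1}(t)$ is the weighted mean of
\begin{equation}\label{eq:mean}
\frac{j+1}2\ \text{ with weight }\frac j2,\qquad
\gamma_j(t_s)\ \text{ with weights }\frac{z_s(1-z_s)}{(z-z_s)^2}.
\end{equation}
Up to constants, $w_j/(1-t^2)$ equals $3t^2-1$, $t(3t^2-2)$ and $t(45t^4-60t^2+17)$ for $j=4,5,7$. One finds $\gamma_4=2$ and $\gamma_5=9/4$, while $\gamma_7=2.587\ldots$ at the larger zero and $\gamma_7=3.118\ldots$ at the smaller. By (\ref{eq:mean}), $\gamma_6\geq9/4$, and $\gamma_j\geq2.58$ for all $j\geq7$.

Now let $j\geq7$ and $\eta=(3/4)^{j-1}<0.178$. It suffices to show that $\gamma_j\geq3-16\eta/3$ at the largest $t_s$, and $\gamma_j\geq3$ at the others.

\emph{The largest $t_s$.} It corresponds to the least positive zero $x_*$ in the variable $x$. Put $b_a=a^{j-1}x^a$ and $y=2^{j-1}x$. The ratios $b_{a+1}/b_a$ decrease, and the first two are $y$ and $\eta y$. Hence
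\begin{equation}\label{eq:quad}
w_j/x\leq1-y+\eta y^2\qquad\text{if }\eta y\leq1.
\end{equation}
The right side is negative at $y=4/3$, so $x_*<\frac43\,2^{1-j}$. For $0<y\leq4/3$ we have $b_3/b_2\leq4\eta/3<1/4$, and the following alternating series have decreasing terms:
\begin{align*}
w_j-w_{j+1}&=\sum_{a\geq2}(-1)^a(a-1)b_a\geq b_2-2b_3\geq b_2/2,\\
w_{j+2}-3w_{j+1}+2w_j&=\sum_{a\geq3}(-1)^{a-1}(a-1)(a-2)b_a\leq2b_3.
\end{align*}
The first shows that $w_j/x$ decreases, so $x_*$ is the only zero with $0<y\leq4/3$. Together they give $w_{j+2}/w_{j+1}\geq3-16\eta/3$ at $x_*$. Since $0<t<1$, the same bound holds for $\gamma_j$.

\emph{The other zeros.} We use induction on $j$, starting from $j=7$. For $w_{j+1}$, the quadratic in (\ref{eq:quad}) is $1-y+\eta'y^2$, with $y=2^jx$ and $\eta'=(3/4)^j<0.134$. It is negative on $[6/5,\,5/(6\eta')]$. So every positive zero of $w_{j+1}$ other than the least exceeds $\xi=\frac56(\frac23)^j$. We have
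\[\xi<0.0488,\qquad x_*/\xi<0.4272,\qquad x_*/\xi^2<4.32\,(9/8)^{j-1}.\]
At such a zero, the weight of the largest $t_s$ in (\ref{eq:mean}) is at most its value at $x=\xi$, which is
\[\frac{x_*(1-x_*)^2(1+\xi)^4}{4(\xi-x_*)^2(1-\xi x_*)^2}\leq\frac{x_*(1+\xi)^4}{4(\xi-x_*)^2}<4\,(9/8)^{j-1}.\]
Hence the mean (\ref{eq:mean}) is at least $3$ provided that
\[4\,(9/8)^{j-1}\min(0.42,\ 16\eta/3)\leq j(j-5)/4.\]
For $j=7$ the left side is less than $3.41$. For $j=8$ it is less than $4$, and for $j\geq9$ it is at most $\frac{64}3(\frac{27}{32})^{j-1}<6$. The inequality holds in each case.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moser}]
For a polynomial $R(t)$ of degree at most $n$, let $[R]_a$ be the coefficient of $x^a$ in the polynomial $(1+x)^nR$. Then $c_j(n,k)=[w_j]_k$ and $c_j(n-2,k-1)=[w_2w_j]_k$. Expanding $R$ in powers of $x/(1+x)$ shows that
\begin{equation}\label{eq:poly}
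[R]_a\Big/\binom na\ \text{ is a polynomial in $a$ of degree at most }\deg R.
\end{equation}
If $R$ is even or odd, then $[R]_{n-a}=\pm[R]_a$ accordingly.

We have $(k-\frac n2)[R]_k=[DR-\frac n2tR]_k$. Applying this twice to $w_j$, and using $[w_j]_k=0$, gives
\[n(n-1)[w_2w_j]_k=[w_{j+2}]_k-n[t\,w_{j+1}]_k.\]
Suppose that $\theta\geq1/\Gamma_j$. The second hypothesis then reads $[R_0]_k=0$, where
\[R_0=w_{j+2}-\gamma\,t\,w_{j+1},\qquad 0<\gamma=\frac n{(n-1)\theta+1}<\Gamma_j.\]

By (\ref{eq:pf}) and Lemma \ref{lem:gamma}, $H=R_0/w_j$ is a strictly increasing function of $z$ between its poles $z_s$. Its value at $z=1$ is $1-\gamma$. To find its value at $z=0$, let $T_1,T_3,T_5,\ldots=1,2,16,272,\dots$ be the tangent numbers. They form a log-convex sequence, since $T_s=2\,s!\sum_{a\geq0}((a+\frac12)\pi)^{-s-1}$. Thus
\[H(0)=-\frac{T_{j+1}}{4T_{j-1}}\leq-2\ \ (j\text{ even}),\quad
H(0)=-\frac{T_{j+2}}{4T_j}+\frac\gamma2\leq-\frac{17}4+\frac\gamma2\ \ (j\text{ odd}).\]
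As $\gamma<3$, we get $H(0)<H(1)$. So $H$ takes each real value once between any two consecutive poles, and at least once more in the two outer intervals of $(0,1)$. By parity, every nonzero real combination $R$ of $R_0$ and $w_j$ has at least $j-2$ zeros with $-1<t<1$, that is, with $x>0$. By Descartes' rule, the sequence $[R]_a$ has at least $j-2$ changes of sign.

Choose such an $R$ with $[R]_{k-1}=0$. Then $[R]_a$ vanishes at the six distinct integers $0,k-1,k,n-k,n-k+1,n$. The product of the six corresponding linear factors does not change sign on the integers of $[0,n]$. Since $\deg R\leq j+2$, (\ref{eq:poly}) allows at most $j-4$ changes of sign. This is a contradiction.
\end{proof}

\subsection{Exterior powers below the middle}

\begin{proposition}\label{prop:cas}
Suppose $k<n/2$. Then $j\geq4$ and $c_j(n,k)=0$. Moreover $\fg$ is simple and, dropping the index $\sigma$,
\begin{equation}\label{eq:theta}
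\theta:=\frac d{d+2j}\Bigl(1-\frac{j\hv}{6C}\Bigr)<\frac1{\Gamma_j}.
\end{equation}
\end{proposition}

\begin{proof}
We have $\sum_a\chi_{\Lambda^aV}u^a=\exp\sum_{a\geq1}(-1)^{a-1}\chi_V(ax)u^a/a$. Comparing with the same formula for $W$ gives
\[\sum_{a=1}^k\frac{(-1)^{a-1}}a f(ax)\,\chi_{\Lambda^{k-a}V}(x)=O(|x|^{2j}).\]
Also $\chi_{\Lambda^aV}=\binom na+\binom{n-2}{a-1}nq+O(|x|^3)$, where
\[q=\frac{\mathrm{Tr}_V\,x^2}{2n}=\sum_\sigma\frac{C_\sigma|x_\sigma|^2}{2d_\sigma}.\]
In degree $j$ we get $c_j(n,k)=0$. Since $c_2=\binom{n-2}{k-1}$ and $c_3=\binom{n-3}{k-1}-\binom{n-3}{k-2}$ are nonzero, $j\geq4$. Lemma \ref{lem:prim} then gives $n\geq j+2$. In degree $j+2$ we get
\begin{equation}\label{eq:next}
c_{j+2}(n,k)f_{j+2}+n\,c_j(n-2,k-1)\,qQ=0.
\end{equation}

Let $\Delta_\sigma$ and $E_\sigma$ be the Laplacian and the Euler operator in the variable $x_\sigma$. By Lemma \ref{lem:prim}, $\Delta_\sigma Q=0$ and $\Delta_\sigma(Jf)=|\ell_\sigma|^2Jf$. By the formula of Freudenthal and de Vries, $|\ell_\sigma|^2=C_\sigma+\hv_\sigma d_\sigma/12$. Since $\Delta_\sigma(|x_\sigma|^2Q)=(2d_\sigma+4E_\sigma)Q$, we obtain
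\[\Delta_\sigma f_{j+2}=\Bigl(C_\sigma-\frac{\hv_\sigma E_\sigma}6\Bigr)Q,\qquad
\Delta_\sigma(qQ)=C_\sigma\Bigl(1+\frac{2E_\sigma}{d_\sigma}\Bigr)Q.\]
Choose $\tau$ with $Q_\tau\neq0$, apply $\Delta_\sigma$ to (\ref{eq:next}), and take the coefficient of $Q_\tau$. If $\sigma\neq\tau$, we get the hypothesis of Proposition \ref{prop:moser} with $\theta=1$, which is impossible. So $\fg$ is simple, and $\sigma=\tau$ gives (\ref{eq:theta}).
\end{proof}

\begin{proposition}\label{prop:low}
If $k<n/2$, then {\rm(D)} or {\rm(E)} holds.
\end{proposition}

\begin{proof}
The algebra $\fg$ is simple, and $j\geq4$ is one of its degrees. Write (\ref{eq:theta}) as
\begin{equation}\label{eq:bound}
\kappa\,C<j\hv/6,\qquad\kappa=1-(1+2j/d)/\Gamma_j.
\end{equation}
Both $V$ and $W$ have Casimir eigenvalue $C$.

For the classical algebras we use the usual coordinates, and restrict $f$ to the line $L$ of points $(x,0,\dots,0)$, taken modulo scalars in type $A$. By Weyl's formula, $\varphi_\ell$ is a constant multiple of
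\[\det(e^{\ell_ax_b}),\qquad\det(\sinh\ell_ax_b),\qquad\det(\cosh\ell_ax_b)+\det(\sinh\ell_ax_b)\]
in type $A$, types $B$ and $C$, and type $D$ respectively, divided by $\prod_{\alpha>0}(\alpha,\ell)\alpha(x)$. Expand this in Schur functions by the Cauchy--Binet formula. On $L$ only the partitions with one row survive, and
\begin{equation}\label{eq:line}
\varphi_\ell|_L=\sum_a\beta_a\,\mathbf h_a(\ell)\,x^a\ \ (A),\qquad
\varphi_\ell|_L=\sum_a\beta_a\,\mathbf h_a(\ell_1^2,\ell_2^2,\dots)\,x^{2a}\ \ (B,C,D).
\end{equation}
Here $\mathbf h_a$ is the complete symmetric function, and $\beta_a>0$ does not depend on $\ell$.

\medskip
\emph{Case 1: $\fg=\mathfrak{sl}_N$, $N\geq6$.} By (\ref{eq:line}), $f|_L\neq0$. It is a combination of at most $(\lambda_1-\lambda_N+1)+(\mu_1-\mu_N+1)$ exponentials, and this number must exceed $j$. So we may assume $\lambda_1-\lambda_N\geq a:=\lfloor j/2\rfloor$. Then $C\geq a^2/2+(N-1)a\geq aN$, and (\ref{eq:bound}) gives $6\kappa a<j$. But $\kappa\geq27/70$ for $j=4$, $\kappa\geq3/7$ for $j=5$, and $\kappa>2/5$, $a\geq3j/7$ for $6\leq j\leq N$. In each case $6\kappa a>j$, a contradiction.

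\medskip
\emph{Case 2: $\fg$ is of type $B_m$, $C_m$ or $D_m$, $m\geq4$, and $(\ell_b^2)\neq(\ell_b'^2)$.} Let $a$ be least with $\sum_b\ell_b^{2a}\neq\sum_b\ell_b'^{2a}$. Then $2a\geq j$, and $f|_L$ has order exactly $2a$ by (\ref{eq:line}). As $d\geq28$ and $2j/d\leq4/9$, we have $\kappa>1/3$. Hence
\begin{equation}\label{eq:ah}
C<a\hv.
\end{equation}
For $\so_N$ we have $\hv=N-2$ and $C=\sum_b\lambda_b(\lambda_b+N-2b)$. For $\mathfrak{sp}_{2m}$ we have $\hv=m+1$ and $C=\frac12\sum_b\lambda_b(\lambda_b+2m+2-2b)$.

Suppose that $\lambda$ and $\mu$ are both integral or both half-integral. Then $f|_L$, divided by $\cosh(x/2)$ in the second case, is a polynomial in $\cosh x$ of degree at most $\max(\lambda_1,\mu_1)$. So we may assume $\lambda_1\geq a\geq2$. The first term of $C$ then contradicts (\ref{eq:ah}).

Otherwise $\fg=\so_N$, and one of $2\ell,2\ell'$ has all its coordinates odd, while the other has all its coordinates even. Their sums of squares agree, so $4\mid m$. If $a\geq3$, choose $e\geq0$ with $2^{e+1}<a\leq2^{e+2}$. The polynomial $y^2(y^2-4)$ is divisible by $64$ for even $y$, and is $-3$ modulo $16$ for odd $y$. Its $2^e$-th power is therefore $0$ or $(-3)^{2^e}$ modulo $2^{e+4}$ respectively. This power has the same sum over the coordinates of $2\ell$ and of $2\ell'$, so $2^{e+4}\mid m$.

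Thus $m\geq4a$, unless $m=4$ and $a=2$. If $m\geq4a$, the half-integral weight gives $C\geq N(N-1)/8>a\hv$, a contradiction. If $m=4$ and $a=2$, then (\ref{eq:ah}) leaves only the vector and spin modules. The dimensions agree, so $N=8$, and a triality automorphism brings us to the next case.

\medskip
\emph{Case 3: $\fg=\so_{2m}$, $m\geq4$, and $\mu=(\lambda_1,\dots,\lambda_{m-1},-\lambda_m)$, $\lambda_m\neq0$.} The Pfaffian is the only basic invariant separating $\ell$ and $\ell'$, so $j=m$. If $V$ is not a half-spin module, then $C\geq m(2m+7)/4$. Indeed, this is the value at $(\frac32,\frac12,\dots,\frac12)$, and integral weights give $C\geq m^2$. Then $\theta>0$ and
\[\frac1\theta\leq3-\frac{96(m-1)}{(2m-1)(2m+25)}.\]
The right side is less than $2$ for $4\leq m\leq10$. For $m\geq11$ it is at most $3-45/(2m+25)\leq\Gamma_m$. This contradicts (\ref{eq:theta}), so $V$ and $W$ are the half-spin modules.

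It remains to show that $k=2$. Put $M=m-1$. Index the weights of either module by the set $I\subset\{1,\dots,M\}$ of positions of the minus signs among the first $M$ coordinates. The last coordinate is $(-1)^{|I|}/2$ in one module and its negative in the other. Order the sets by $\sum_{b\in I}\xi_b$, for generic $\xi\in\R^M$. The extreme weights of $\Lambda^kV$ and $\Lambda^kW$ agree, so exactly half of the first $k$ sets have even size.

Take $\xi$ near $(1,\dots,1)$. The first $k$ sets are those of size less than some $r\geq1$, together with $k_0>0$ sets of size $r$. The parity condition gives $k_0=\binom{M-1}{r-1}$. Hence $k=2B_r$, where $B_r=\sum_{s<r}\binom{M-1}s$, and $k<n/2$ gives $2r<M$.

Suppose $r\geq2$, and consider $\xi=(2,1,\dots,1)$. The number of sets of value less than $r$ is $B_r+B_{r-2}<k$. The number of value at most $r$ is $B_{r+1}+B_{r-1}$, which exceeds $k$ because $2r<M$. The sets of value $r$ have size $r-1$ or $r$, according as they contain $1$ or not, and both kinds occur. By perturbing $\xi$ we can put either kind first. The two choices give different numbers of even sets among the first $k$, a contradiction. So $r=1$ and $k=2$, which is (D).

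\medskip
\emph{Case 4: the remaining types.} In each type below, $\kappa>0$, and (\ref{eq:bound}) gives $C<C_0$ for every degree $j\geq4$. The table lists the Casimir eigenvalues below $C_0$, with one entry for each nontrivial irreducible module up to duality. It is obtained from the inverse Cartan matrices \cite{Bo} by adding fundamental weights one at a time, since each addition increases $C$.
\[
\begin{array}{c|c|l}
 &C_0&\text{eigenvalues below }C_0\\ \hline
A_3&12&15/4,\ 5,\ 8,\ 9,\ 39/4\\
A_4&12&24/5,\ 36/5,\ 10,\ 56/5\\
B_2&20&2.5,\ 4,\ 6,\ 7.5,\ 10,\ 10.5,\ 12,\ 14.5,\ 16,\ 17.5,\ 18\\
B_3&17&21/4,\ 6,\ 10,\ 12,\ 49/4,\ 14\\
C_3&13.5&3.5,\ 6,\ 7.5,\ 8,\ 10.5,\ 12\\
G_2&23&4,\ 8,\ 28/3,\ 14,\ 16,\ 20,\ 64/3\\
F_4&39&12,\ 18,\ 24,\ 26,\ 32,\ 36\\
E_6&46&52/3,\ 24,\ 100/3,\ 36,\ 112/3,\ 130/3\\
E_7&95&28.5,\ 36,\ 52.5,\ 56,\ 60,\ 66.5,\ 72,\ 76,\ 82.5,\ 84,\\
 & &88.5,\ 92.5,\ 94.5\\
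E_8&257&60,\ 96,\ 120,\ 124,\ 144,\ 160,\ 180,\ 186,\ 192,\ 196,\\
 & &200,\ 210,\ 224,\ 228,\ 240,\ 248,\ 250,\ 252,\ 256
\end{array}
\]
No row has a repetition. So $W\simeq V^*$, the function $f$ is odd, and $j$ is odd. This leaves $A_4$ and $E_6$.

For $A_4$, up to duality $V$ is $\C^5$, $\Lambda^2\C^5$ or $S^2\C^5$. Each has $\mathrm{Tr}_V\,x^3\neq0$, which contradicts $j\geq4$.

For $E_6$ we have $j\in\{5,9\}$, and (\ref{eq:bound}) gives $C<36$. So $V$ is a $27$-dimensional module $V_0$, or is $\Lambda^2V_0$. Some element acts on $V_0$ with eigenvalues $4,1,-2$ of multiplicities $1,16,10$. Hence $\mathrm{Tr}_{V_0}\,x^5\neq0$, and the corresponding trace on $\Lambda^2V_0$ is $11$ times as large. Thus $j=5$. Now (\ref{eq:bound}) gives $C<21$, so $V=V_0$. By (\ref{eq:poly}), $c_5(27,a)/\binom{27}a$ is a nonzero polynomial in $a$ of degree at most $5$. It vanishes at $0,3,27/2,24,27$. So $k=3$, which is (E).
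\end{proof}

\subsection{The middle exterior power}

\begin{proposition}\label{prop:mid}
If $n=2k$, then $W\simeq V^*$.
\end{proposition}

\begin{proof}
Suppose not. Since $\Lambda^kW^*\simeq\Lambda^kW$, the pair $(V,W^*)$ also satisfies our standing assumptions. Let $i$ be the order of $\chi_V-\chi_{W^*}$. Exchanging $W$ and $W^*$ if necessary, assume $i\leq j$. By Lemma \ref{lem:prim}, $j\leq n$.

If $v_1,\dots,v_n$ are the eigenvalues of $x$ on $V$, then
\[\chi_{\Lambda^kV}(2\sqrt{-1}\,x)=\frac{2^n}\pi\int_{-\pi/2}^{\pi/2}\prod_a\cos(\phi+v_a)\,d\phi.\]
Let $\tau_s$ be the $(s-1)^{th}$ derivative of $\tan\phi$. It is a polynomial in $\tan\phi$ of degree and parity $s$, with nonnegative coefficients. Write $\mathcal I(\psi)=\int_{-\pi/2}^{\pi/2}\psi\cos^n\phi\,d\phi$, and let $S_s$ be the part of degree $s$ of $(\chi_V+\chi_W)/(2n)$. Expanding $\log\cos(\phi+v)$ in powers of $v$, we can write the equality of the two characters as
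\[\mathcal I\Bigl(\exp\Bigl(-n\sum_{s\geq2}\tau_sS_s\Bigr)\sinh\Bigl(\frac n2\sum_{s\geq j}\tau_sf_s\Bigr)\Bigr)=0.\]
We read this degree by degree in $x$; in degrees at most $n$ every term is integrable.

Degree $j$ gives $\mathcal I(\tau_j)=0$, so $j$ is odd. Likewise $i$ is odd. In particular $\fg\neq\so_8$, and $i+j\leq n$ by Lemma \ref{lem:prim}. The first nonzero $S_s$ of odd degree is $P:=S_i$. Taking the even degrees in turn, we find that $f_s=0$ for even $s<i+j$, and that
\begin{equation}\label{eq:PQ}
f_{i+j}=\vartheta PQ,\qquad
\vartheta=\frac{n\,\mathcal I(\tau_i\tau_j)}{\mathcal I(\tau_{i+j})}=\frac{\mathcal I(\tau_i\tau_j)}{\mathcal I(\tau_1\tau_{i+j-1})}.
\end{equation}
The last equality is an integration by parts. For odd $s$ and $0<\phi<\pi/2$, the partial fraction expansion of the tangent gives
\[\frac{\tau_s(\phi)}{s!}=\sum_{a\geq0}\int_{(a+1/2)\pi-\phi}^{(a+1/2)\pi+\phi}u^{-s-1}\,du,\]
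which is log-convex in $s$. Therefore
\begin{equation}\label{eq:vartheta}
0<\vartheta\leq(i+j)\Big/\binom{i+j}i.
\end{equation}

We now compute $\vartheta$ in a second way. As $J$ is even, $P$ is the part of degree $i$ of $(\varphi_\ell+\varphi_{\ell'})/2$, and $Q$ and $\vartheta PQ$ are the parts of degrees $j$ and $i+j$ of $\varphi_\ell-\varphi_{\ell'}$. Recall that $(\partial(I)\varphi_\ell)(0)=I(\ell)$ for invariant $I$. Hence
\[P(\ell)+P(\ell')=2\|P\|^2,\quad Q(\ell)-Q(\ell')=\|Q\|^2,\quad P(\ell)-P(\ell')=\langle P,Q\rangle.\]
If $i=j$ we also have $Q(\ell)+Q(\ell')=2\langle P,Q\rangle$, and if $i<j$ then $\langle P,Q\rangle=0$. In both cases
\begin{equation}\label{eq:norm}
\vartheta\|PQ\|^2=(PQ)(\ell)-(PQ)(\ell')=\|P\|^2\|Q\|^2+\langle P,Q\rangle^2.
\end{equation}

View $P$ and $Q$ as symmetric tensors. Let $M_s^Q$ be the positive semidefinite operator on $\fp^{\otimes s}$ obtained by contracting $Q$ with itself in $j-s$ indices, scaled to have trace $1$. Define $M_s^P$ likewise. The number $\|PQ\|^2$ is the sum of the inner products of $P\otimes Q$ with its images under all permutations of the $i+j$ indices. Sorting the permutations by the number $s$ of indices exchanged between $P$ and $Q$ gives Bombieri's identity (cf.\ \cite{Re}):
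\[\|PQ\|^2=\|P\|^2\|Q\|^2\sum_{s=0}^i\binom is\binom js\mathrm{Tr}(M_s^PM_s^Q).\]
The term $s=j$, which occurs only when $i=j$, contributes $\langle P,Q\rangle^2$.

Let $0<s<j$. The operator $M_s^Q$ commutes with $\fg$, and its image is spanned by the derivatives of $Q$ of order $j-s$. By Lemma \ref{lem:prim}, this image contains no invariants, and it lies in the sum of the $S^s(\fg_\sigma)$ for which $j$ is a degree of $\fg_\sigma$. Such a factor is $\mathfrak{sl}_N$ with $N\geq j$, or $\so_{2j}$, or $\mathfrak e_6$ with $j\in\{5,9\}$. It is simply laced and has at least $j(j-1)$ roots. Every root is a weight of every nontrivial constituent of $S^s(\fg_\sigma)$. So these constituents have dimension at least $\delta$, where $\delta=j(j-1)$ for $j\geq5$. For $j=3$ we may take $\delta=8$, since the modules of $\mathfrak{sl}_3$ of dimensions $3$ and $6$ do not occur.

The eigenvalues of $M_s^Q$ are therefore at most $1/\delta$, and so is $\mathrm{Tr}(M_s^PM_s^Q)$. Since $\vartheta\leq1$, (\ref{eq:norm}) implies
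\[1\leq\vartheta\Bigl(1+\frac1\delta\sum_{0<s<j}\binom is\binom js\Bigr).\]
By (\ref{eq:vartheta}), for $i=j=3$ the right side is at most $\frac3{10}(1+\frac{18}8)<1$. For $j\geq5$ it is at most $\frac17+\frac{i+j}{j(j-1)}<1$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:sum}
The conditions are sufficient by Example \ref{ex}. Conversely, suppose $\Lambda^kV\simeq\Lambda^kW$. Comparing dimensions gives $\dim W=n$. The two characters of the connected centre have the same $k^{th}$ power, so they are equal. Thus $V\not\simeq W$ as $\fg$-modules. Since $\mathfrak{sl}_n$ acts faithfully on $\Lambda^k\C^n$, the modules $V$ and $W$ have the same kernel in $\fg$, and we may divide by it. Replacing $k$ by $n-k$ if necessary, we have $2\leq k\leq n/2$. Propositions \ref{prop:low} and \ref{prop:mid} now give the theorem. \qed

\section{Weights on a cube: the reducible case}

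The representations attached to abelian varieties may be reducible, and their envelopes may be tori. We replace irreducibility by a condition on the weights. Call a multiset in $\{0,1\}^r$ \emph{symmetric} if it is stable under $v\mapsto(1,\dots,1)-v$. Its \emph{$k$-sums} are the sums of its elements taken $k$ at a time, counted with multiplicity.

\begin{proposition}\label{prop:cube}
Let $X\neq Y$ be symmetric multisets of $n$ vertices of a cube $\{0,1\}^r$, having the same $k$-sums for some $0<k<n$. Then $k\in\{2,n-2\}$, and $n=2\cdot4^s$ with $s\geq1$.
\end{proposition}

\begin{proof}
The sums of all elements of $X$ and of $Y$ agree. So we may replace $k$ by $n-k$, and assume $2\leq k\leq n/2$. Project to a minimal set of coordinates on which $X$ and $Y$ differ, and suppose that there are $j$ of them. Any further projection makes $X$ and $Y$ equal. Hence the multiplicities of $v$ in $X$ and $Y$ differ by $e(-1)^{|v|}$, for a fixed integer $e\neq0$. By symmetry $j$ is even. Put $M=j-2$.

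Identify the vertices $\nu$ of $\{0,1\}^M$ with subsets of $\{1,\dots,M\}$. Let $N_\nu\geq2$ be the number of elements of $X$, equivalently of $Y$, whose first $M$ coordinates are $\nu$. Put $u_\nu=u\,x^\nu$, and form the product $\prod_v(1+u_\nu y^{v_{j-1}}z^{v_j})$ over $X$ and over $Y$. The two products have the same coefficient of $u^k$, and their ratio is
\[\prod_\nu\Bigl(1+\frac{u_\nu(1-y)(1-z)}{(1+u_\nu y)(1+u_\nu z)}\Bigr)^{e(-1)^{|\nu|}}.\]
Divide their difference by $e(1-y)(1-z)$, put $y=z=1$, and take the coefficient of $u^k$. This gives
\begin{equation}\label{eq:cube}
\sum_{\sum s_\nu=k}x^{\sum s_\nu\nu}\,\prod_\nu\binom{N_\nu}{s_\nu}\cdot\sum_\nu(-1)^{|\nu|}\frac{s_\nu(N_\nu-s_\nu)}{N_\nu(N_\nu-1)}=0,
\end{equation}
where $0\leq s_\nu\leq N_\nu$.

Order the vertices by a generic linear form $\xi$. There is a unique $(s_\nu)$ minimizing $\sum s_\nu\xi(\nu)$, obtained by filling the vertices in order. If it filled some vertex only partly, its coefficient in (\ref{eq:cube}) would be nonzero. So there is a \emph{cut}: an initial segment of the vertices with $\sum N_\nu=k$. In particular $M\geq2$. Let $\nu$ be the last vertex before the cut, and $\nu'$ the first after it. The next smallest value of $\sum s_\nu\xi(\nu)$ is attained only by moving one element from $\nu$ to $\nu'$. The corresponding coefficient must vanish, so
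\begin{equation}\label{eq:cut}
N_\nu=N_{\nu'},\qquad|\nu|\not\equiv|\nu'|\pmod2.
\end{equation}

Take $\xi$ near $(1,\dots,1)$. By (\ref{eq:cut}), the cut lies between the sets of size $a-1$ and those of size $a$, where $a\geq1$ is determined by $k=\sum_{|\nu|<a}N_\nu$. By symmetry also $k=\sum_{|\nu|>M-a}N_\nu$. Since $2k\leq n$ and $M$ is even, it follows that $2a\leq M$.

Any two disjoint sets of sizes $a-1$ and $a$ can be made adjacent at the cut: choose the coordinates of $\xi$ largest on the first set and smallest on the second. Two sets of size $a-1$ differing in one element are both disjoint from some set of size $a$. So by (\ref{eq:cut}), $N_\nu$ takes a single value on the sets of sizes $a-1$ and $a$.

Suppose $a\geq2$. The vertices on which the form $(2,1,\dots,1)$ takes the value $a$ make up the two nonempty families
\[L_0=\{\nu\mid1\notin\nu,\ |\nu|=a\},\qquad L_1=\{\nu\mid1\in\nu,\ |\nu|=a-1\}.\]
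The sets of size less than $a$ are those of value less than $a$, together with $L_1$. So for $\xi$ near $(2,1,\dots,1)$, the cut comes after exactly $|L_1|$ vertices of $L_0\cup L_1$. Choose such a $\xi$ for which $L_0$ precedes $L_1$. By (\ref{eq:cut}) the cut separates $L_0$ from $L_1$. Thus $\binom{M-1}a=\binom{M-1}{a-2}$, which is impossible since $M$ is even.

Hence $a=1$ and $N_\emptyset=k$. Reflections of the cube preserve the hypotheses, so $N_\nu=k$ for every $\nu$. Only two terms of (\ref{eq:cube}) contribute to $x_1x_2$. One has $s_\emptyset=k-1$ and $s_{\{1,2\}}=1$, and its coefficient is $2k$. The other has $s_\emptyset=k-2$ and $s_{\{1\}}=s_{\{2\}}=1$, and its coefficient is $-k^2$. So $k=2$ and $n=2\cdot2^M$.
\end{proof}

\begin{corollary}\label{cor:cube}
Let $G$ be a connected reductive group over an algebraically closed field of characteristic zero. Let $V,W$ be representations of dimension $2g$, with $V\simeq V^*\otimes\omega$ and $W\simeq W^*\otimes\omega$ for some character $\omega$. Assume that $G$ is generated by the images of cocharacters whose weights on $V\oplus W$ lie in $\{0,1\}$. If $\Lambda^kV\simeq\Lambda^kW$, where $0<k<2g$ and $(g,k)$ is not exceptional, then $V\simeq W$.
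\end{corollary}

\begin{proof}
Fix a maximal torus, and consider its cocharacters with weights in $\{0,1\}$. Their rational span is stable under the Weyl group. It is therefore the cocharacter space of a maximal torus of a connected normal subgroup, and by hypothesis this subgroup is $G$. So finitely many of these cocharacters separate all characters of the torus. They embed the weights of $V$ and $W$ in a cube.

Discard the coordinates that are constant on the weights of $V\oplus W$. Each remaining coordinate takes both values, so it pairs to $1$ with $\omega$. Thus both multisets are symmetric. By Proposition \ref{prop:cube} they are equal.
\end{proof}

\section{Strong multiplicity one}

Let $K$ be a number field and $F$ a finite extension of $\Q_l$. Let $\rho_1,\rho_2:G_K\to GL_n(F)$ be continuous semisimple representations, unramified outside a finite set of places. Write $G_1$, $G_2$ and $G$ for the algebraic envelopes of $\rho_1$, $\rho_2$ and $\rho_1\times\rho_2$, and put $c=|G_1/G_1^0|$. We use the following theorem of Rajan \cite[Theorem 2]{Ra1}; see also \cite[Theorem 4.1]{Ra3}.

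\begin{theorem}\label{thm:smo}
If the Frobenius traces of $\rho_1$ and $\rho_2$ agree on a set of places of upper density greater than $1-1/c$, then $\rho_1$ and $\rho_2$ are isomorphic on an open subgroup of $G_K$.
\end{theorem}

For $0<k<n$, let $T_k$ be the set of unramified places where the Frobenius traces of $\Lambda^k\rho_1$ and $\Lambda^k\rho_2$ agree. These representations are semisimple, and the envelope of $\Lambda^k\rho_1$ has at most $c$ components. Hence
\begin{equation}\label{eq:smo}
ud(T_k)>1-1/c\quad\Longrightarrow\quad\Lambda^k\rho_1|G^0\simeq\Lambda^k\rho_2|G^0.
\end{equation}
We can therefore recover a representation from a single coefficient of the characteristic polynomials of Frobenius.

\begin{theorem}\label{thm:galois}
Assume that $G_1^0$ and $G_2^0$ act absolutely irreducibly, and that $ud(T_k)>1-1/c$. Then one of the following holds:
\begin{enumerate}
\item $\rho_2\simeq\rho_1\otimes\chi$, for a character $\chi:G_K\to F^*$ of finite order;
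\item $n=2k$ and $\rho_2\simeq\rho_1^*\otimes\chi$, for a character $\chi:G_K\to F^*$;
\item over $\bar F$, the two representations of $G^0$ are as in {\rm(D)} or {\rm(E)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Embed $\bar F$ in $\C$, and apply (\ref{eq:smo}) and Theorem \ref{thm:main} to the reductive group $G^0$. We finish with Schur's lemma, as in \cite[\S2.5]{Ra3}. If the two representations of $G^0$ are isomorphic, then $\mathrm{Hom}_{G^0}(\rho_1,\rho_2)$ is a line on which $G/G^0$ acts by a character $\chi$. Evaluation gives $\rho_1\otimes\chi\simeq\rho_2$. In case (A), argue in the same way with $\rho_1^*$ and the derived group of $G^0$, which is normal in $G$ and acts absolutely irreducibly.
\end{proof}

\section{Applications to Abelian Varieties}

We first show that every exceptional pair gives a counterexample.

\begin{example}\label{ex:cm}
Let $E_0$ be a totally real field of even degree $m\geq4$, let $\Sigma=\mathrm{Hom}(E_0,\bar\Q)$, and fix $a_0\in\Sigma$. Let $\psi$ be the quadratic character of $\Q(\sqrt{-1})$. The group $G_\Q$ acts on $\{\pm1\}^\Sigma$ by $(\gamma\epsilon)(a)=\psi(\gamma)\epsilon(\gamma^{-1}a)$. As $m$ is even, it preserves the two sets
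\[X^\pm=\Bigl\{\epsilon\Bigm|\prod_a\epsilon(a)=\pm1\Bigr\}.\]
Every complex conjugation acts by $-1$. So $X^\pm$ is the set of embeddings of a CM algebra, and $\{\epsilon\in X^\pm\mid\epsilon(a_0)=1\}$ is a CM type. Let $A^\pm$ be an abelian variety of this type. It has dimension $g=2^{m-2}$.

The Mumford--Tate group of $A^+\times A^-$ is a torus, whose cocharacter space is spanned by the conjugates of the Hodge cocharacter. The weight indexed by $\epsilon$ takes the values $(1+(\gamma\epsilon)(a_0))/2$, $\gamma\in G_\Q$, on these conjugates. It is thus an affine function of $\epsilon$, and this function is injective because $G_\Q$ is transitive on $\Sigma$. So $H^1(A^+)$ and $H^1(A^-)$ have no weight in common, and $A^+$ and $A^-$ are not isogenous.

On the other hand, $X^+$ and $X^-$ have the same $2$-sums by Example \ref{ex}. Hence $H^k(A^+,\Q)\simeq H^k(A^-,\Q)$ for $k=2$ and $k=2g-2$. Both varieties are defined over a number field, and after a finite extension the Galois group acts through the Mumford--Tate torus \cite{De}. Over that field, $a_v^k(A^+)=a_v^k(A^-)$ for all but finitely many $v$.
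\end{example}

\begin{proof}[Proof of Theorem \ref{thm:av}]
The last assertion is Example \ref{ex:cm}. Assume that $(g,k)$ is not exceptional, and put $V=H^1(A)$ and $W=H^1(B)$. Polarizations give $V\simeq V^*\otimes\omega$ and $W\simeq W^*\otimes\omega$, where $\omega$ is the character of $\Q(-1)$ or $\Q_l(-1)$.

For a), let $G$ be the Mumford--Tate group of $A\times B$. It is connected and reductive, and $G_\C$ is generated by the $\mathrm{Aut}(\C)$-conjugates of the Hodge cocharacter \cite{De}. These have weights $0$ and $1$. The hypothesis says that $\Lambda^kV\simeq\Lambda^kW$ as representations of $G$. By Corollary \ref{cor:cube}, $V\simeq W$ over $\C$, and hence over $\Q$. So $H^1(A,\Q)\simeq H^1(B,\Q)$ as Hodge structures, and $A$ is isogenous to $B$.

For b), let $G$ be the algebraic envelope of the image of $G_K$ on $V\oplus W$. It is reductive by Faltings \cite{Fa}. By a theorem of Pink \cite[Theorem 5.10]{Pi}, applied to $A\times B$, the group $G^0$ is generated over $\bar\Q_l$ by the images of cocharacters with weights in $\{0,1\}$. By (\ref{eq:smo}) and Corollary \ref{cor:cube}, $V\simeq W$ as representations of $G^0$. They are therefore isomorphic as representations of $G_L$, for some finite extension $L$ of $K$. By Faltings' isogeny theorem, $A$ and $B$ are isogenous over $L$.
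\end{proof}

\end{document}
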